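# A short proof that a smooth surface in $\mathbb P^4$ not of general type has degree at most 66

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Braun–Cook bound by a parameter count and one application of the Hodge index theorem. The proof uses no generic initial ideals, no genus bound for space curves, no lifting theorem and no computer.

## 1. Introduction

We work over $\mathbb C$.

**Theorem** (Braun–Cook [BC]). *A smooth surface $S\subset\mathbb P^4$ not of general type has degree $d\le 66$.*

**Previous results.** Ellingsrud and Peskine [EP] proved that $d$ is bounded. Braun and Fløystad [BF] obtained $d\le105$. Cook [C1] lowered this, and Braun and Cook [BC] reached $66$. Cook's preprint [C2], which builds on [BC], states the bound $46$. The later literature (for example [RS]) records the bound $52$ of Decker and Schreyer [DS] as the best one proved.

These works follow the plan of [EP]. The Halphen–Gruson–Peskine genus bound and Roth's lifting theorem place $S$ on a hypersurface of small degree. One then bounds $\chi(\mathcal O_S)$ from below by a cubic polynomial in $d$ (see [NR, §1] for the version in [DS]). In [BC] the second step uses generic initial ideals, sporadic zeros, a study of multisecant lines and plane curves on $S$, Koelblen's results on cubic hypersurfaces, and a computer check.

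**What is new.** We give a new proof of the full theorem; we do not improve the bound $52$. If a hypersurface has degree $n$ and multiplicity $m\ge1$ at a general point of $S$, call $\sigma=n/m\ge 1$ its *slope*. We replace both steps of the old plan.

* We look for a hypersurface of small slope rather than small degree. A parameter count supplies one (Proposition 2).
* The Hodge index theorem on its strict transform gives a *lower* bound for $K_S^2$ (Proposition 3). This replaces all the estimates for $\chi(\mathcal O_S)$.

Lemmas 1 and 4 are known, and we include their short proofs.

Besides basic intersection theory and the Enriques classification of surfaces, we use the following standard form of the Hodge index theorem, the Khovanskii–Teissier inequality [L, §1.6].

> **(HI)** If $A$ and $B$ are nef divisors on an irreducible projective threefold, then $(A^2B)(B^3)\le (AB^2)^2$.

This is the usual index theorem for surfaces: pass to a resolution, perturb $B$ to be ample, and restrict to a smooth surface in a multiple of $B$.

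## 2. The numerical invariants

Let $S\subset \mathbb P^4$ be a smooth surface of degree $d$, with hyperplane class $H$, canonical class $K$ and normal bundle $N$. Put

$$k=\frac{HK}{d},\qquad e=k+5,\qquad p(x)=x^2-ex+d .$$

We have $c_1(N)=K+5H$, so $c_1(N)H=de$. The self-intersection formula gives $c_2(N)=d^2$. Expanding $c(T_S)c(N)=(1+H)^5$ gives the double point formula

$$d\,(d-5k-10)=K^2-c_2(S).\tag{1}$$

The bundle $N(-1)$ is a quotient of $T_{\mathbb P^4}(-1)|_S$, so it is globally generated. Hence $e\ge2$ and

$$d\,p(1)=c_2(N(-1))\ge0.\tag{2}$$

**Lemma 1.** *If $S$ is not of general type and $d\ge11$, then $K^2\le0$ and $d\le5k+10$.*

*Proof.* By (1), it suffices to show that $K^2\le\min(0,c_2(S))$.

A minimal surface of Kodaira dimension $0$ or $1$ has $K^2=0\le c_2$. A minimal ruled surface over a curve of genus $g\ge1$ has $K^2=8(1-g)$ and $c_2=4(1-g)$. Blowing up lowers $K^2$ and raises $c_2$. So the claim holds if $S$ is not rational.

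If $S$ is rational, then $K^2+c_2=12$ and $K^2\le 9$, and we need only exclude $K^2>0$. In that case Riemann–Roch gives $h^0(-K)\ge K^2+1>0$, so $k\le0$. Then (1) gives $d(d-10)\le 2K^2-12\le6$, contrary to $d\ge11$. ∎

## 3. Finding a hypersurface

**Proposition 2.** *If $e^2>4d$, then $S$ lies on an irreducible hypersurface of slope at most $4e/5$.*

*Proof.* Let $m$ be a large multiple of $5d$, and let $n=4em/5$, which is an integer. It suffices to find a nonzero form of degree $n$ vanishing to order at least $m$ along $S$. Indeed, degree and multiplicity are additive, so some irreducible factor of that form has slope at most $n/m$.

Since $\mathcal I_S^j/\mathcal I_S^{j+1}=\operatorname{Sym}^jN^*$, the number of linear conditions on the form is at most

$$R=\sum_{j=0}^{m-1}h^0\big(S,(\operatorname{Sym}^jN^*)(n)\big).$$

Let $C$ be a smooth hyperplane section of $S$. For any vector bundle $V$ on $S$, the restriction sequences give

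$$h^0(S,V)\le\sum_{i\ge0}h^0\big(C,V(-i)|_C\big).$$

The bundle $N|_C$ is globally generated of rank two on a curve, so it has a nowhere vanishing section. Dualizing gives an exact sequence

$$0\to L^{-1}\to N^*|_C\to\mathcal O_C\to0,\qquad L=\det N|_C,\quad \deg L=de .$$

Thus $\operatorname{Sym}^jN^*|_C$ has a filtration with quotients $L^{-b}$ for $0\le b\le j$. Each $b$ occurs for $m-b$ values of $j$, so

$$R\le\sum_{b=0}^{m-1}(m-b)\sum_{i\ge0}h^0\big(C,L^{-b}(n-i)\big).$$

The line bundle $L^{-b}(n-i)$ has degree $\delta=d(n-eb-i)$. It has no sections if $\delta<0$, and $h^0\le\delta+1$ otherwise. So the inner sum is zero for $b>n/e$, and is at most $\frac d2(n-eb)^2+O(n)$ for $b\le n/e$. Here and below the implied constants depend only on $S$. Using $m=5n/(4e)$, we obtain

$$
\begin{aligned}
R&\le\frac d2\int_0^{n/e}(m-b)(n-eb)^2\,\mathrm db+O(n^3)\\
&=\frac d2\left(\frac{mn^3}{3e}-\frac{n^4}{12e^2}\right)+O(n^3)
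=\frac{4d}{e^2}\cdot\frac{n^4}{24}+O(n^3).
\end{aligned}
$$

The space of forms of degree $n$ has dimension $\binom{n+4}4>n^4/24$. Since $4d<e^2$, this exceeds $R$ for large $n$. ∎

## 4. A lower bound for $K^2$

Put $\Delta=k^2-K^2/d$. The index theorem on $S$ says that $\Delta\ge0$. Applied to a hypersurface containing $S$, it bounds $\Delta$ from above.

**Proposition 3.** *If $S$ lies on an irreducible hypersurface $X$ of slope $\sigma$, then*

$$(\sigma-1)\,\Delta\le p(1)\,p(\sigma).$$

*Proof.* Let $Y$ be the blow-up of $\mathbb P^4$ along $S$, with exceptional divisor $E$. Write $H$ also for the pullback of the hyperplane class. The standard blow-up formulas give

$$H^4=1,\qquad H^3E=0,\qquad H^2E^2=-d,\qquad HE^3=-c_1(N)H=-de,$$

$$E^4=c_2(N)-c_1(N)^2=d\,(d-e^2+\Delta).$$

The strict transform $\widetilde X$ is an irreducible threefold whose class is a positive multiple of $\sigma H-E$. Let $t$ be an integer such that $B=tH-E$ is nef, and define

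$$\langle D,D'\rangle=D\cdot D'\cdot(\sigma H-E)\cdot(tH-E).$$

By (HI) on $\widetilde X$, the Gram determinant of this pairing on $H,B$ is at most $0$. It equals the Gram determinant on $H,E$. With $u=\sigma t-d$ and $v=\sigma+t-e$, we compute

$$\langle H,H\rangle=u,\qquad\langle H,E\rangle=dv,\qquad\langle E,E\rangle=d\,(ev-u+\Delta).$$

Hence $u(ev-u+\Delta)\le dv^2$, that is,

$$u\Delta\le dv^2-euv+u^2=(v\sigma-u)(vt-u).$$

The last equality uses $\sigma t=u+d$ and $\sigma+t=v+e$. Since $p(x)=(x-\sigma)(x-t)+vx-u$, we have proved

$$(\sigma t-d)\,\Delta\le p(\sigma)\,p(t).\tag{3}$$

We may take $t=d$, by the classical fact that $S$ is cut out as a scheme by forms of degree $d$ [M]. Here is the argument. Given $x\in\mathbb P^4$, choose a general point $y$. The line $xy$ meets $S$ at most at $x$, and is not tangent to $S$. The cone over $S$ with vertex $y$ is a hypersurface of degree at most $d$. If $x\notin S$, it misses $x$. If $x\in S$, it is smooth at $x$, with tangent hyperplane spanned by $T_xS$ and $y$, so two such cones cut out $S$ near $x$.

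Thus $dH-E$ is base point free, hence nef. Put $t=d$ in (3), note that $p(d)=d\,p(1)$, and divide by $d$. ∎

As a check, the cubic scroll has $d=3$, $k=-5/3$, $\Delta=1/9$ and $p(2)=1/3$. It gives equality in (3) with $\sigma=t=2$.

## 5. Small slopes

The next lemma is needed only for slopes below $5$. Part (b) is an inequality of Ellingsrud and Peskine [EP].

**Lemma 4.** *Let $F$ be an irreducible form of degree $n\ge2$, with multiplicity $m\ge1$ along $S$ and slope $\sigma=n/m$.*

*(a) If $m\ge2$, then $\sigma^2>d/2$.*

*(b) If $m=1$, then $p(1)\le(\sigma-1)(k+3)$.*

*Proof.* (a) A nonzero partial derivative of $F$ is coprime to $F$ and vanishes to order at least $m-1$ along $S$. Restrict both forms to a general plane, which meets $S$ in $d$ points. Bézout's theorem gives

$$n^2>n(n-1)\ge d\,m(m-1)\ge dm^2/2 .$$

(b) The differential of $F$ gives a nonzero map $\varphi\colon N(-1)\to\mathcal O_S(n-1)$. Since $N(-1)$ is globally generated, a general section $s$ has $\varphi(s)\ne0$, and its zero scheme $Z$ is finite of length $c_2(N(-1))=d\,p(1)$. Let $D\in|(n-1)H|$ be the divisor of $\varphi(s)$.

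Pick a point outside $Z$ on each component of $D$. A second general section $s'$ is linearly independent of $s$ at these points. So the divisor $D'\in|K+3H|$ of $s\wedge s'$ has no component in common with $D$. Both divisors contain the scheme $Z$, and therefore

$$d\,p(1)\le D\cdot D'=(n-1)\,d\,(k+3).\qquad ∎$$

## 6. Proof of the theorem

Suppose that $S$ is not of general type and that $d\ge67$. Lemma 1 gives $K^2\le0$ and $d\le5k+10$. So $k\ge11.4$, which implies

$$k^2>10k+15\qquad\text{and}\qquad k^2>9k+27.\tag{4}$$

Indeed, $k(k-10)\ge 15.96$ and $k(k-9)\ge27.36$. In particular,

$$e^2-4d\ge(k+5)^2-4(5k+10)=k^2-10k-15>0 .$$

By Proposition 2, $S$ lies on an irreducible hypersurface $X$ of slope

$$\sigma\le\tfrac45(k+5)\le k+\tfrac52 .$$

Since $K^2\le0$, we have $\Delta\ge k^2$, and Proposition 3 gives

$$(\sigma-1)\,k^2\le p(1)\,p(\sigma).\tag{5}$$

Recall from (2) that $p(1)\ge0$.

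**Case 1: $\sigma\ge5$.** We have $p(1)=d-k-4\le4k+6$ and

$$p(\sigma)=(\sigma-5)(\sigma-k)+(d-5k)\le\tfrac52(\sigma-5)+10=\tfrac52(\sigma-1).$$

So (5) gives $k^2\le\frac52(4k+6)=10k+15$, contradicting (4).

**Case 2: $\sigma<5$.** The hypersurface $X$ is not a hyperplane, because a smooth surface of degree at least $5$ in $\mathbb P^3$ is of general type. Since $\sigma^2<25<d/2$, Lemma 4(a) shows that $X$ has multiplicity one along $S$. Hence $w=\sigma-1$ is $1$, $2$ or $3$. Lemma 4(b) gives $p(1)\le w(k+3)$, and so

$$p(\sigma)=w^2-w(k+3)+p(1)\le w^2 .$$

Now (5) gives $k^2\le w^2(k+3)\le9k+27$, again contradicting (4).

Hence $d\le66$. ∎

## References

[BC] R. Braun and M. Cook, *A smooth surface in $\mathbb P^4$ not of general type has degree at most 66*, Compositio Math. 107 (1997), 1–9; arXiv:alg-geom/9701001.

[BF] R. Braun and G. Fløystad, *A bound for the degree of smooth surfaces in $\mathbb P^4$ not of general type*, Compositio Math. 93 (1994), 211–229.

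[C1] M. Cook, *An improved bound for the degree of smooth surfaces in $\mathbb P^4$ not of general type*, Compositio Math. 102 (1996), 141–145.

[C2] M. Cook, *A smooth surface in $\mathbb P^4$ not of general type has degree at most 46*, arXiv:alg-geom/9701002.

[DS] W. Decker and F.-O. Schreyer, *Non-general type surfaces in $\mathbb P^4$: some remarks on bounds and constructions*, J. Symbolic Comput. 29 (2000), 545–582.

[EP] G. Ellingsrud and C. Peskine, *Sur les surfaces lisses de $\mathbb P_4$*, Invent. Math. 95 (1989), 1–11.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[M] D. Mumford, *Varieties defined by quadratic equations*, in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29–100.

[NR] D. Naie and I. Reider, *Surfaces in $\mathbb P^4$ lying on small degree hypersurfaces*, arXiv:1609.03706.

[RS] L. V. Rammea and G. K. Sankaran, *Boundedness for surfaces in weighted $\mathbb P^4$*, arXiv:0910.5455.
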